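# Sharp growth of the energy and Morse index for critical polyharmonic equations on thin annuli and tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Ayed, El Mehdi and Hammami proved that, for $n\ge6$, the energy of positive solutions of the critical biharmonic Navier problem on an annulus of thickness $\varepsilon$ tends to infinity as $\varepsilon\to0$. We prove that the energy lies between $c\,\varepsilon^{-1}$ and $C\varepsilon^{1-n}$, that both rates are attained, and that the Morse index is comparable to the energy. This includes the conjectured case $n=5$. We prove the corresponding bounds for every polyharmonic order and for tubes around closed submanifolds of any codimension.

## 1. Introduction

Fix integers $m\ge1$ and $n>2m$, and put
$$a=\frac{n-2m}{2},\qquad p=\frac{n+2m}{n-2m}.$$
A *solution* on a smooth bounded domain $\Omega\subset\mathbb R^n$ is a function $u\in C^{2m}(\overline\Omega)$ such that
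$$(-\Delta)^m u=u^p,\quad u>0\ \text{ in }\Omega,\qquad u=\Delta u=\dots=\Delta^{m-1}u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Let $L$ be $-\Delta$ with Dirichlet boundary conditions. The energy of $u$ is
$$E(u)=\int_\Omega u^{p+1}=\|L^{m/2}u\|_2^2 .$$
For $m=2$ this is $\int_\Omega|\Delta u|^2$. The Morse index $\operatorname{ind}(u)$ is the number of negative eigenvalues of $L^m-pu^{p-1}$, counted with multiplicity. The scaling $u\mapsto r^a u(x_0+r\,\cdot)$ preserves the equation, the energy and the index.

### Previous results

Let $A_\varepsilon$ be the region between a fixed smooth closed hypersurface and its parallel hypersurface at distance $\varepsilon$. For annulus-shaped domains of this type the following is known.

* For $m=2$ and $n\ge6$, Ben Ayed, El Mehdi and Hammami [1] proved that $E(u_\varepsilon)\to\infty$ for every family of solutions. They conjectured the same for $n=5$.
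* For $m=1$, divergence of the energy was proved in [2] for $n\ge4$ and in [3] for $n=3$. Ben Ayed, El Mehdi, Ould Ahmedou and Pacella [4] proved that both the energy and the Morse index diverge for all $n\ge3$.

For $m=1$, Pacard, Pacella and Sciunzi [5] constructed particular solutions with diverging index in tubes of higher codimension. To my knowledge, no rate valid for all solutions was known, even for $m=1$.

### New results

Let $\Sigma\subset\mathbb R^n$ be a smooth, compact, connected, embedded submanifold without boundary, of dimension $1\le k\le n-1$. Its *reach* is the largest $r$ such that every point at distance less than $r$ from $\Sigma$ has a unique nearest point on $\Sigma$. Put
$$T_\varepsilon(\Sigma)=\{x:\operatorname{dist}(x,\Sigma)<\varepsilon\}.$$

**Theorem 1.** There are constants $c,C>0$, depending only on $n$ and $m$, with the following property. If $0<\varepsilon\le\frac12\operatorname{reach}(\Sigma)$, then every solution on $T_\varepsilon(\Sigma)$ satisfies
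$$c\,\frac{\operatorname{reach}(\Sigma)}{\varepsilon}\le E(u)\le C\,\frac{\operatorname{vol}_k(\Sigma)}{\varepsilon^{k}},\qquad c\,E(u)\le\operatorname{ind}(u)\le C\,E(u).$$

The domain $A_\varepsilon$ is the tube of radius $\varepsilon/2$ around its middle hypersurface, whose reach stays bounded below as $\varepsilon\to0$. Thus, in the setting of [1] and for every $n\ge5$,
$$c\,\varepsilon^{-1}\le\int_{A_\varepsilon}|\Delta u|^2\le C\varepsilon^{1-n},$$
with constants independent of $\varepsilon$ and $u$. The Morse index obeys the same bounds. Neither exponent can be improved.

**Theorem 2.** Suppose that $\Sigma$ is invariant under a closed group $H\subset O(n)$, and that the least dimension of an orbit in $\Sigma$ is $\ell\ge1$. Then for all small $\varepsilon$ there is an $H$-invariant solution on $T_\varepsilon(\Sigma)$ with $E(u)=O(\varepsilon^{-\ell})$. If $H$ acts transitively on $\Sigma$, this solution has $E(u)\asymp\varepsilon^{-k}$.

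On the round annulus $\{1-\varepsilon<|x|<1+\varepsilon\}$ with $n\ge4$, the group $O(2)\times O(n-2)$ therefore gives solutions with energy and index $\asymp\varepsilon^{-1}$. The group $O(n)$ gives solutions with energy and index $\asymp\varepsilon^{1-n}$.

The proof of Theorem 1 uses an a priori estimate that needs neither convexity nor an energy bound. Call a smooth bounded domain *$r$-regular* if every boundary point has an interior and an exterior tangent ball of radius $r$. We normalize $r=100$.

**Theorem 3.** There are $C>0$ and $s_0\in(0,1]$, depending only on $n$ and $m$, with the following property. For every solution $u$ on a $100$-regular domain $\Omega$ there is a finite, possibly empty, set $S\subset\{u\ge1\}$ whose points are at distance at least $s_0$ from each other and from $\partial\Omega$, such that
$$u\le C\min\{1,\operatorname{dist}(\cdot,S)\}^{-a},\qquad \sup_{x\in\mathbb R^n}\int_{\Omega\cap B_1(x)}u^{p+1}\le C. \tag{1.2}$$

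### Method and tools

For the lower bound we use a Pohozaev identity with a vector field that is transversal to the boundary, close to a dilation on a fixed portion of the tube, and *exactly* a dilation near each point of $S$. The bubbles then contribute no error, and the remaining error is absorbed by the boundary term. It follows that the set where $u\gtrsim\varepsilon^{-a}$ comes within $O(\varepsilon)$ of a fixed proportion of the spheres around a suitable point.

Section 3 follows the theory of isolated simple blow-up points of Schoen and Y. Y. Li [6], with a selection of critical points of the kind used by Druet and Hebey. Related interior estimates of higher order are in [7]. Navier conditions are not preserved by the Kelvin transform, so we treat the boundary by a direct argument. Pohozaev fields adapted to tubes were used by Passaseo [8] for supercritical problems. The use of symmetry in Theorem 2 goes back to Coffman and to Y. Y. Li [9].

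Besides standard elliptic theory, potential theory and concentration-compactness, we use three published results.

**(R1)** [10, 11, 12] Every positive classical solution of $(-\Delta)^mu=u^p$ in $\mathbb R^n$ is a *bubble*, that is, a function $\mathrm{const}\cdot\lambda^a(1+\lambda^2|x-x_0|^2)^{-a}$.

**(R2)** [13, Theorem 5] Problem (1.1) has no classical solution on a half-space. No growth condition is required.

**(R3)** [14, §3.2] Let $T$ be a positive self-adjoint operator on $L^2(\Omega)$. Suppose that $1_{(0,t]}(T)(x,x)\le Bt^\beta$ for all $t>0$, where $\beta>1$. Then, for $V\ge0$, the operator $T-V$ has at most $C_\beta B\int V^\beta$ negative eigenvalues.

**Notation.** Unless indicated otherwise, $c$ and $C$ depend only on $n$ and $m$. We write
$$\Omega_r(x)=\Omega\cap B_r(x),\qquad d=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)\},\qquad u^{(j)}=(-\Delta)^ju .$$
Thus $u^{(m)}=u^p$. For $j<m$, the maximum principle and Schauder theory give $u^{(j)}>0$ in $\Omega$ and $u^{(j)}\in C^3(\overline\Omega)$. Functions on $\Omega$ are extended by zero. For $x\in\mathbb R^n$ and $0\le j\le m$ put
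$$\mu_j(x)=\int_{\Omega_1(x)}u^{(j)},\qquad \mu=\mu_0 .$$
The outer normal is $\nu$. The fundamental solution of $(-\Delta)^m$ is $\Gamma(x)=c_{n,m}|x|^{-2a}$.

## 2. Local estimates

If $\Omega$ is $100$-regular, $x\in\overline\Omega$ and $r\le1$, then $\Omega_r(x)$ contains a ball of radius $r/2$.

**Lemma 4.** Let $u$ be a solution on a $100$-regular domain, let $x\in\overline\Omega$, and let $0\le j<m$.

(a) We have $\int_{\Omega_4(x)}u^{(j)}\le C\mu_j(x)$, $\ \mu_j(x)\le C\mu(x)$, and $\int_{\Omega_4(x)}d\,u^p\le C\mu(x)$.

(b) We have $u^{(j)}\ge c\,\mu_j(x)\,d$ in $\Omega_4(x)$.

(c) If $0<s\le1$ and $u\le M$ in $\Omega_{2s}(x)$, then the $W^{2,2n}$ and $C^{1,1/2}$ norms of $u^{(j)}$ on $\Omega_s(x)$ are at most $C_{s,M}\,\mu(x)$.

In particular, $\mu_j(x)$ and $\mu_j(y)$ are comparable when $x,y\in\overline\Omega$ and $|x-y|\le3$.

*Proof.* Choose a connected domain $U$ with $\Omega_5(x)\subset U\subset\Omega$ whose diameter and $C^{1,1}$ character are bounded in terms of $n$. If $B_5(x)\subset\Omega$, take this ball. Otherwise flatten the boundary and round off a half-ball. Let $d_U=\operatorname{dist}(\cdot,\partial U)$, so that $d_U\ge d$ in $\Omega_4(x)$.

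Let $B$ be a ball of radius $1/8$ with $4B\subset\Omega_1(x)$, and let $G_U$ be the Dirichlet Green operator of $-\Delta$ on $U$. Barriers and Harnack's inequality give
$$G_U1\le Cd_U,\qquad G_U1_B\ge c\,d_U .$$
So for a large constant $C_1$ the function $\psi=G_U(C_11_B-1)$ satisfies $\psi\ge d_U$.

Let $v\in C^2(\overline\Omega)$ be nonnegative and superharmonic. Since $\partial_\nu\psi\le0$ on $\partial U$, Green's formula gives
$$\int_U v+\int_U(-\Delta v)\,\psi\le C_1\int_Bv. \tag{2.1}$$
With $v=u^{(j)}$ this yields the first inequality in (a). It also yields $\int_Bu^{(j+1)}\le C\int_Bu^{(j)}$, and the rest of (a) follows from this and (2.1).

The mean value inequality gives $\inf_Bv\ge c\int_Bv$. Comparison with $G_U1_B$ gives $v\ge c\,d_U\inf_Bv$. Together with (2.1), this proves (b).

For (c), the function $v=\sum_{j<m}u^{(j)}$ vanishes on $\partial\Omega$ and satisfies $-\Delta v\le(1+M^{p-1})v$ in $\Omega_{2s}(x)$. The local maximum principle and (a) give $v\le C_{s,M}\,\mu(x)$ in $\Omega_{3s/2}(x)$. Now apply the local $W^{2,2n}$ estimate to each equation $-\Delta u^{(j)}=u^{(j+1)}$. ∎

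Suppose that $0\in\Omega^i$ and that $\Omega^i$ is $r_i$-regular with $r_i\to\infty$. Along a subsequence, $\Omega^i$ converges locally to a set $\Omega^\infty$ that is either $\mathbb R^n$ or a half-space. We then say that $\Omega^i$ *flattens* to $\Omega^\infty$.

**Lemma 5.** Let $u_i$ be solutions on domains flattening to $\Omega^\infty$. Suppose that the $u_i$ are locally uniformly bounded in $\mathbb R^n$, and that $u_i(y_i)\ge1$ for a bounded sequence $y_i$. Then $\Omega^\infty=\mathbb R^n$, and a subsequence converges in $C^1_{\rm loc}$ to a bubble.

*Proof.* By Lemma 4(c), along a subsequence all the $u_i^{(j)}$ converge locally, up to the boundary. The limit of $u_i$ is nonzero. By Schauder theory and the strong maximum principle it is a classical solution of (1.1) on $\Omega^\infty$. Apply (R2) and (R1). ∎

## 3. The a priori estimate

In the proofs of Lemmas 6 and 7, constants may depend on the sequence but not on $i$.

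**Lemma 6.** Let $u_i$ be solutions on domains flattening to $\Omega^\infty$. Let $Y\subset\Omega^\infty$ be a set whose points are at distance at least $1$ from each other and from $\partial\Omega^\infty$. Suppose that the $u_i$ are locally uniformly bounded in $\mathbb R^n\setminus Y$, and that $t_i=u_i(z)\to0$ for some $z\in\Omega^\infty\setminus Y$.

Then a subsequence of $u_i/t_i$ converges in $C^1_{\rm loc}(\Omega^\infty\setminus Y)$ to a positive function $w$ of the following form.

* If $\Omega^\infty=\mathbb R^n$, then $w$ is constant or $w=A\,\Gamma(\cdot-y)$ for a single $y\in Y$.
* If $\Omega^\infty$ is a half-space, then $w$ is a multiple of the distance to its boundary.

*Proof.* In the half-space case choose coordinates in which $\Omega^\infty=\{x_n>0\}$, and let $y^*$ denote the reflection of $y$ in the boundary.

*Step 1: the form of the limit.* By Lemma 4(a),(b), the function $\mu$ associated with $u_i$ is $O(t_i)$ on bounded sets. So for $j<m$ the nonnegative superharmonic functions $u_i^{(j)}/t_i$ are bounded in $L^1_{\rm loc}$. By Lemma 4(c) they are locally bounded in $C^{1,1/2}$ away from $Y$, up to the boundary. Along a subsequence they converge in $L^1_{\rm loc}$, and in $C^1_{\rm loc}$ away from $Y$, to functions $w_j\ge0$ that vanish continuously on $\partial\Omega^\infty$.

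By Lemma 4(a), the measures $t_i^{-1}u_i^p\,dx$ are locally bounded in $\Omega^\infty$. Away from $Y$ their densities are locally $O(t_i^{p-1})$. We may therefore assume that they converge to $w_m=\sum_{y\in Y}A_y\delta_y$ with $A_y\ge0$. Then $-\Delta w_j=w_{j+1}$ for $j<m$.

By the Riesz decomposition, $w_j$ is the Green potential of $w_{j+1}$ plus a nonnegative harmonic function. The latter is a constant $b_j$ in $\mathbb R^n$, and is $b_jx_n$ in the half-space. The Green potentials of $1$ in $\mathbb R^n$ and of $x_n$ in the half-space are infinite, so $b_j=0$ for $j\ge1$. Hence $w=w_0$ satisfies $w(z)=1$ and
$$w=b_0+\sum_yA_y\Gamma(\cdot-y)\qquad\text{or}\qquad w=b_0x_n+\sum_yA_y\mathcal G(\cdot,y), \tag{3.1}$$
respectively, where $\mathcal G(x,y)=\Gamma(x-y)-\Gamma(x-y^*)$. These series converge in $L^1_{\rm loc}$ and their terms are polyharmonic away from the poles, so they may be differentiated termwise.

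*Step 2: balance at a pole.* Suppose that $A_y>0$, and put $h_y=w-A_y\Gamma(\cdot-y)$. We claim that
$$h_y(y)=0,\qquad\nabla h_y(y)=0. \tag{3.2}$$
For this step translate $y$ to $0$. Let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ near $0$, and put
$$f_i=\chi u_i^p/t_i,\qquad h_i=u_i/t_i-\Gamma*f_i .$$
The $h_i$ are polyharmonic near $0$ and converge to $h_y$ as distributions, hence in $C^1$ near $0$. On the rest of $\operatorname{supp}\chi$ they are bounded in $C^1$, and there $f_i\to0$ uniformly.

Let $\mathcal D$ be one of the operators $\partial_l$ or $x\cdot\nabla+a$. Since $\Gamma$ is even and homogeneous of degree $-2a$, symmetrizing the double integral gives $\int f_i\,\mathcal D(\Gamma*f_i)=0$. Since $a=n/(p+1)$, integration by parts gives
$$\Big|\int f_i\,\mathcal D(u_i/t_i)\Big|\le Ct_i^{-2}\int|\nabla\chi|\,u_i^{p+1}=O(t_i^{p-1}).$$
Thus $A_y\,\mathcal Dh_y(0)=\lim\int f_i\,\mathcal Dh_i=0$, which is (3.2).

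If $\Omega^\infty=\mathbb R^n$, the identity $h_y(y)=0$ forces $b_0$ and all the other coefficients in (3.1) to vanish. This proves the first case.

*Step 3: there is no pole in a half-space.* Suppose that $P=\{y:A_y>0\}$ is nonempty. Given $\eta\in(0,1)$, choose $x\in P$ with $x_n<\inf_{y\in P}y_n+\eta$.

For $y\in P\setminus\{x\}$ put $g(s)=c_{n,m}s^{-a}$, $s=|x-y|^2\ge1$ and $s^*=|x-y^*|^2>s$. Then
$$\partial_{x_n}\mathcal G(x,y)=-2(x_n-y_n)\big(g'(s^*)-g'(s)\big)-4y_n\,g'(s^*).$$
On $[1,\infty)$ we have $0\le g''\le-(a+1)g'$, so
$$0\le g'(s^*)-g'(s)\le(a+1)\,\mathcal G(x,y).$$
Since $x_n-y_n<\eta$ and $g'<0$, it follows that $\partial_{x_n}\mathcal G(x,y)\ge-2\eta(a+1)\mathcal G(x,y)$.

Write $h_x=W-A_x\Gamma(\cdot-x^*)$, where $W$ is the right side of (3.1) with the term $y=x$ omitted. Summing the last inequality gives $\partial_nW(x)\ge-2\eta(a+1)W(x)$. By (3.2), $W(x)=A_x\Gamma(x-x^*)>0$ and
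$$0=\partial_nh_x(x)=\partial_nW(x)+\frac a{x_n}A_x\Gamma(x-x^*)\ge\Big(\frac a{x_n}-2\eta(a+1)\Big)W(x).$$
This is false for small $\eta$. Hence $P=\emptyset$. ∎

Fix $\theta=3a/2$, so that $a<\theta<2a$. Let $\bar u(r)$ denote the average of $u$ over $\partial B_r$.

**Lemma 7.** Let $0<s\le1$, and let $u_i$ be solutions on $100$-regular domains containing $B_{2s}$. Suppose that $u_i\le K_0|x|^{-a}$ in $B_{2s}$ and that $\lambda_i^a:=\sup_{B_{2s}}u_i\to\infty$. Then there are $r_*,\rho>0$ such that, along a subsequence:

(i) $r^\theta\bar u_i(r)$ is nonincreasing on $[r_*/\lambda_i,\rho]$;

(ii) $u_i\to0$ pointwise in $B_\rho\setminus\{0\}$, and $\int_{B_{2s}}u_i^{p+1}$ is bounded.

*Proof.* Lemma 4, applied after rescaling by $r$, gives
$$\max_{\partial B_r}u_i\le C\min_{\partial B_r}u_i\qquad(0<r\le s). \tag{3.3}$$
The supremum $\lambda_i^a$ is attained at distance $O(1/\lambda_i)$ from $0$. By Lemma 5, a subsequence of $\lambda_i^{-a}u_i(\cdot/\lambda_i)$ converges in $C^1_{\rm loc}$ to a bubble $V$. Since $r\bar V'(r)/\bar V(r)\to-2a$ as $r\to\infty$, there is $r_*$ such that $(r^\theta\bar V)'<0$ on $[r_*,\infty)$.

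Let $\rho_i\le s$ be maximal such that $(r^\theta\bar u_i)'\le0$ on $[r_*/\lambda_i,\rho_i]$. Then $\lambda_i\rho_i\to\infty$, and (3.3) gives
$$u_i(x)\le C\lambda_i^a(1+\lambda_i|x|)^{-\theta}\qquad(|x|\le\rho_i). \tag{3.4}$$

Suppose that $\rho_i\to0$ along a subsequence, and put $v_i=\rho_i^au_i(\rho_i\,\cdot)$. Then $v_i\le K_0|x|^{-a}$ in $B_{2s/\rho_i}$, and $v_i\to0$ on $\partial B_1$ by (3.4). Maximality of $\rho_i$ gives $(r^\theta\bar v_i)'(1)=0$. Lemma 6 with $Y=\{0\}$ yields a limit $w$ with $(r^\theta\bar w)'(1)=0$ that is a positive multiple of $1$ or of $|x|^{-2a}$. This is impossible because $0<\theta<2a$.

Thus $\rho_i\ge\rho>0$, which gives (i). Part (ii) follows from (3.4) and the bound $u_i\le K_0|x|^{-a}$, since $\theta>a$ and $(p+1)\theta>n$. ∎

### Proof of Theorem 3

Put $\lambda(x)=u(x)^{1/a}$, and consider the compact set
$$\mathcal C=\{x\in\Omega:\ \nabla u(x)=0,\ \ d(x)\lambda(x)\ge1\}.$$
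Choose points $\xi_1,\xi_2,\dots$ successively, where $\xi_l$ maximizes $u$ among the points $x\in\mathcal C$ with $|x-\xi_{l'}|\lambda(x)\ge1$ for all $l'<l$. The process stops because $u$ is bounded. The values $\lambda(\xi_l)$ are nonincreasing, so the resulting set $S\subset\{u\ge1\}$ satisfies
$$|\xi-\xi'|\,\lambda(\xi)\ge1\quad(\xi\ne\xi'\text{ in }S),\qquad \operatorname{dist}(x,S)\,\lambda(x)<1\quad(x\in\mathcal C). \tag{3.5}$$
Here $\operatorname{dist}(\cdot,\emptyset)=\infty$. In each step below we argue by contradiction, using solutions $u_i$ on $100$-regular domains and their sets $S_i$.

*Step 1: the pointwise bound.* Suppose that the maximum $N_i$ of $\min\{1,\operatorname{dist}(\cdot,S_i)\}\,u_i^{1/a}$ tends to infinity. Let it be attained at $y_i$, and put $\lambda_i=u_i(y_i)^{1/a}\ge N_i$. The functions $\lambda_i^{-a}u_i(y_i+\cdot/\lambda_i)$ equal $1$ at $0$ and are at most $2^a$ in $B_{N_i/2}$. By Lemma 5, along a subsequence their domains exhaust $\mathbb R^n$ and they converge to a bubble.

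Hence $u_i$ has a local maximum $z_i$ with $\lambda_i|z_i-y_i|$ bounded and $u_i(z_i)^{1/a}\ge\lambda_i/2$. For large $i$ this point belongs to the set $\mathcal C$ of $u_i$, while $\lambda_i\operatorname{dist}(z_i,S_i)\ge N_i-O(1)$. This contradicts (3.5).

*Step 2: separation.* Let $r_i$ be the least distance from a point of $S_i$ to another point of $S_i$ or to the boundary, and suppose that $r_i\to0$. Rescale by $r_i$ about a point of $S_i$ at which the minimum is attained, keeping the notation.

Along a subsequence the domains flatten to some $\Omega^\infty$, and $S_i$ converges locally to a set $Y\ni0$ with the separation required in Lemma 6. By Step 1, the $u_i$ are locally uniformly bounded off $Y$, and
$$u_i\le C|x-\xi|^{-a}\ \text{ in }B_{1/2}(\xi)\qquad(\xi\in S_i).$$
By (3.5) and the definition of $\mathcal C$, we have $u_i(0)\ge1$. If $\Omega^\infty=\mathbb R^n$, the minimum was attained by two points of $S_i$. In that case there is also $y_i\in S_i$ with $|y_i|=1$ and $u_i(y_i)\ge1$, and we may assume that $y_i\to y_\infty$.

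Pass to a diagonal subsequence so that, whenever $S_i\ni\xi_i\to\xi\in Y$, the sequence $\sup_{B_{1/2}(\xi_i)}u_i$ is bounded or tends to infinity. In the second case call $\xi$ a *blow-up point*.

If there is no blow-up point, Lemma 5 gives $\Omega^\infty=\mathbb R^n$ and a bubble with the two critical points $0$ and $y_\infty$. This is impossible.

So there is a blow-up point. By Lemma 7(ii), along a subsequence $t_i=u_i(z)\to0$ at some nearby point $z\notin Y$. Let $w$ be the limit given by Lemma 6. By Lemma 7(i), at every blow-up point the spherical averages of $w$ are at least a positive multiple of $r^{-\theta}$ for small $r$. Thus $w$ is singular at every blow-up point.

Lemma 6 now shows that $\Omega^\infty=\mathbb R^n$ and that there is only one blow-up point. Near every other point of $Y$, Lemma 4 gives $u_i=O(t_i)\to0$. This contradicts the fact that both $u_i(0)\ge1$ and $u_i(y_i)\ge1$.

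*Step 3: the energy bound.* Outside the balls $B_{s_0/2}(\xi)$, $\xi\in S$, the solution is uniformly bounded. A unit ball meets a bounded number of these balls, and in each of them $u\le C|x-\xi|^{-a}$. A sequence of such balls with energies tending to infinity would contradict Lemma 7(ii). ∎

## 4. A Pohozaev identity

For a smooth vector field $X$ and $b\in\mathbb R$, put $\sigma=\frac1n\operatorname{div}X$ and
$$\mathcal P^X_bf=2\sum_{l,l'}(\partial_lX_{l'}-\sigma\delta_{ll'})\,\partial_{ll'}f+(\Delta X+2b\nabla\sigma)\cdot\nabla f+b\,(\Delta\sigma)f .$$
This operator vanishes on any open set where $X(x)-x$ is constant.

**Lemma 8.** Every solution satisfies
$$\sum_{j=0}^{m-1}\int_{\partial\Omega}(X\cdot\nu)\,\partial_\nu u^{(j)}\,\partial_\nu u^{(m-1-j)}=-\sum_{j=0}^{m-1}\int_\Omega u^{(m-1-j)}\,\mathcal P^X_{a+2j}u^{(j)} .$$

*Proof.* For $0\le j\le m$ put $\phi_j=X\cdot\nabla u^{(j)}+(a+2j)\sigma u^{(j)}$. For $j<m$, direct differentiation gives
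$$-\Delta\phi_j=\phi_{j+1}-\mathcal P^X_{a+2j}u^{(j)},$$
and $\phi_j=(X\cdot\nu)\,\partial_\nu u^{(j)}$ on $\partial\Omega$. By Green's formula,
$$\int_\Omega u^{(m-j)}\phi_j-\int_\Omega u^{(m-1-j)}\phi_{j+1}=-\int_\Omega u^{(m-1-j)}\mathcal P^X_{a+2j}u^{(j)}-\int_{\partial\Omega}\phi_j\,\partial_\nu u^{(m-1-j)} .$$
Sum over $j$. The left sides telescope to $\int_\Omega(u^p\phi_0-u\phi_m)$. This vanishes, because
$$u^p\phi_0=\tfrac1{p+1}\operatorname{div}(u^{p+1}X),\qquad u\,\phi_m=\tfrac p{p+1}\operatorname{div}(u^{p+1}X).\qquad∎$$

## 5. The energy in a tube

In Sections 5 and 6 we scale so that $\varepsilon=100$. Thus $\Omega=T_{100}(\Sigma)$ and $\mathcal R:=\operatorname{reach}(\Sigma)\ge200$. Let $\pi$ be the nearest point projection onto $\Sigma$.

At $x\in\partial\Omega$ we have $\nu=(x-\pi(x))/100$. The balls of radius $100$ centred at $x-100\nu$ and $x+100\nu$ are interior and exterior tangent balls, so $\Omega$ is $100$-regular. Every point of $\Omega$ is within distance $100$ of $\partial\Omega$. Let $u$ be a solution, and let $S$ be the set from Theorem 3.

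By (1.2) and a covering argument, $E(u)\le C|\Omega|$. The Jacobian of the normal exponential map is at most $(3/2)^k$ on the tube, so $|\Omega|\le C\operatorname{vol}_k(\Sigma)$. Scaling back gives the upper energy bound of Theorem 1.

The lower bound needs two more lemmas.

**Lemma 9.** There is $\gamma=\gamma(n)>0$ such that, for $1\le j\le m$, the kernel $G_j$ of $L^{-j}$ satisfies
$$0\le G_j(x,y)\le K(x-y),\qquad K(x):=C(1+|x|^{2-n})e^{-\gamma|x|}.$$

*Proof.* The function $G_1(\cdot,y)$, extended by zero, is subharmonic off $y$ and is at most $C|\cdot-y|^{2-n}$. For $x\in\Omega$, the ball $B_{300}(x)$ contains a ball of radius $100$ disjoint from $\Omega$. By the mean value inequality, $M(r)=\sup_{|x-y|\ge r}G_1(x,y)$ satisfies
$$M(r+300)\le(1-3^{-n})M(r).$$
Hence $G_1(x,y)\le C|x-y|^{2-n}e^{-\gamma|x-y|}$. The triangle inequality and the composition formula for Riesz kernels give $G_j(x,y)\le C|x-y|^{2j-n}e^{-\gamma|x-y|}$, since $2j<n$. ∎

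**Lemma 10.** If $0<\tau\le1$ and $u(z)\ge\tau$, then $\int_{\Omega_1(z)}u^{p+1}\ge c\,\tau^{p+1}$.

*Proof.* Let $y$ maximize $(1-|x-z|)\,u(x)^{1/a}$ over $\overline{B_1(z)}$, and put $r=\frac12(\tau/u(y))^{1/a}$. Then $r\le\frac12(1-|y-z|)$, so $u\le2^au(y)$ in $B_r(y)\subset B_1(z)$. The function $v=r^au(y+r\,\cdot)$ satisfies $v(0)=2^{-a}\tau$ and $v\le\tau$ in $B_1$. By Lemma 4(c), $v$ is $C\tau$-Lipschitz in $B_{1/2}$. So $v\ge c\tau$ on a ball of radius $c$. ∎

Since $u\le K*u^p$, we have $\max u\ge c$. Lemma 10 then gives
$$E(u)\ge c. \tag{5.1}$$

### Proof that $E(u)\ge c\,\mathcal R$

Let $\delta\in(0,1/12]$ be a constant depending only on $n$ and $m$, to be fixed in Step 4. Put $R=\delta\mathcal R$. By (5.1) we may assume that $R\ge300$.

The constants $\tau\in(0,1]$ and $\Lambda\ge1$ will be fixed in Step 5. Put $Z=\{u\ge\tau\}$, so that $S\subset Z$. Until each of $\delta,\tau,\Lambda$ is fixed, the constants $c$ and $C$ do not depend on it.

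Define
$$\|f\|_*=\sup_{x_0\in\mathbb R^n}\|f\|_{L^2(B_R(x_0))},\qquad Q=\|\mu\|_*^2\in(0,\infty).$$
This norm is translation invariant, so $\|g*f\|_*\le\|g\|_1\|f\|_*$. Since $u=L^{-j}u^{(j)}$, Lemma 9 gives
$$\mu\le K*\mu_j\qquad(1\le j\le m). \tag{5.2}$$

**Step 1: $\mu$ is small far from $Z$.** By Theorem 3, $u\le C$ where $d<s_0/2$. Together with Lemma 4(a), this gives $\int_{\Omega_4(x)}u^p\le C\mu(x)$ for $x\in\overline\Omega$.

If $B_1(y)$ contains a point $x'\in\Omega$, then $\mu_m(y)\le C\mu(x)$ for all $x\in\Omega_1(x')$. Averaging over these $x$ gives $\mu_m\le C\,1_{B_2}*\mu$ on $\mathbb R^n$. Hence $\|\mu_m\|_*^2\le CQ$.

Let $F=\{x:\operatorname{dist}(x,Z)\ge\Lambda+1\}$. If $x\in F$ and $|y-x|<\Lambda$, then $u<\tau$ in $B_1(y)$, so $\mu_m(y)\le\tau^{p-1}\mu(y)$. By (5.2),
$$\mu\,1_F\le\tau^{p-1}K*\mu+(K1_{\{|\cdot|\ge\Lambda\}})*\mu_m .$$
Therefore
$$\|\mu\,1_F\|_*^2\le C\big(\tau^{p-1}+e^{-\gamma\Lambda/2}\big)^2Q. \tag{5.3}$$

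**Step 2: a ball with a large boundary term.** We claim that for every $y\in\mathbb R^n$,
$$\mu_{m-1}(y)^2\le C\int_{\partial\Omega\cap B_{102}(y)}\partial_\nu u\;\partial_\nu u^{(m-1)}. \tag{5.4}$$
We may assume that there is a point $x'\in\Omega_1(y)$. Let $x''$ be a boundary point nearest to $x'$. Applying Lemma 4(a) along the segment $[x',x'']$, which has length at most $100$, gives $\mu_{m-1}(y)\le C\mu_{m-1}(x'')$. By Lemma 4(a),(b), both $-\partial_\nu u$ and $-\partial_\nu u^{(m-1)}$ are at least $c\,\mu_{m-1}(x'')$ on $\partial\Omega\cap B_1(x'')$. This proves (5.4).

By (5.2), or trivially if $m=1$, we have $\|\mu_{m-1}\|_*^2\ge cQ$. Choose $x_0$ with $\int_{B_R(x_0)}\mu_{m-1}^2\ge\frac12\|\mu_{m-1}\|_*^2$. Some point of $\Sigma$ lies within $R+101$ of $x_0$. Take this point as the origin. Then $B_{R+102}(x_0)\subset B_{3R}$, and integrating (5.4) over $B_R(x_0)$ gives
$$\int_{\partial\Omega\cap B_{3R}}\partial_\nu u\;\partial_\nu u^{(m-1)}\ge cQ. \tag{5.5}$$

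**Step 3: the vector field.** For $y\in\Sigma$ let $N_y$ be the orthogonal projection of $\mathbb R^n$ onto $(T_y\Sigma)^\perp$. On $B_{6R}$ define
$$\Phi_0(x)=N_{\pi(x)}\,\pi(x).$$
Since $\nu(x)$ is normal to $\Sigma$ at $\pi(x)$,
$$(x-\Phi_0(x))\cdot\nu=(x-\pi(x))\cdot\nu=100\qquad\text{on }\partial\Omega\cap B_{6R}.$$

The derivative of $y\mapsto N_yy$ in a tangent direction $v$ is $(\partial_vN_y)\,y$, because $N_yv=0$. The second fundamental form of $\Sigma$ is bounded by $1/\mathcal R$, so this derivative has length at most $C|v||y|/\mathcal R$. Since $0\in\Sigma$ and $6R\le\mathcal R/2$, on $B_{6R}$ we have $\|\nabla\pi\|\le2$ and $|\pi|\le12R$. Thus $\Phi_0$ is $C\delta$-Lipschitz.

Let $\Phi_1$ be a mollification of $\Phi_0$ at scale $1$. Put $s=s_0/4$, take $\zeta\in C_c^\infty(B_{2s})$ equal to $1$ on $B_s$, and define on $B_{5R}$
$$\Phi(x)=\Phi_1(x)+\sum_{\xi\in S\cap B_{5R+1}}\zeta(x-\xi)\big(\Phi_1(\xi)-\Phi_1(x)\big),\qquad X(x)=x-\Phi(x).$$
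The terms of the sum have disjoint supports, so
$$|\Phi-\Phi_0|+|\nabla\Phi|+|\nabla^2\Phi|+|\nabla^3\Phi|\le C\delta .$$
For small $\delta$, the field $X$ therefore has the following properties in $B_{5R}$.

* We have $|X|\le CR$, and $X\cdot\nu\ge1$ on $\partial\Omega$.
* The coefficients of each $\mathcal P^X_{a+2j}$ are bounded by $C\delta$.
* These coefficients vanish in $B_s(\xi)$ for every $\xi\in S$.

**Step 4: the localized identity.** Put $\Omega'=\Omega\setminus\bigcup_{\xi\in S}B_s(\xi)$ and
$$\Theta=\sum_{j<m}u^{(m-1-j)}\big(u^{(j)}+|\nabla u^{(j)}|+|\nabla^2u^{(j)}|\big).$$
If $x\in\Omega$ and $\operatorname{dist}(x,\Omega')<s/4$, then $u\le C$ in $B_{s/2}(x)$ by Theorem 3. Lemma 4(c) then gives $\int_{\Omega_{s/4}(x)}\Theta\le C\mu(x)^2$. Integrating in $x$ and using Fubini's theorem, we obtain
$$\int_A\Theta\le C\int_{\{\operatorname{dist}(\cdot,A)<1\}}\mu^2\qquad\text{for measurable }A\subset\Omega'. \tag{5.6}$$

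Call $t\in[3R,4R]$ a *gap radius* if $\big||z|-t\big|\ge\Lambda+3$ for all $z\in Z$. For such $t$, let $\chi_t\ge0$ be a smooth cutoff that equals $1$ on $B_t$, vanishes outside $B_{t+1}$, and has $C^3$ norm at most $C$. Apply Lemma 8 to the field $\chi_tX$.

All the boundary terms are nonnegative, and by (5.5) their sum is at least $cQ$. By Step 3 and (5.6), the interior terms over $\Omega\cap B_t$ contribute at most
$$C\delta\int_{\Omega'\cap B_t}\Theta\le C\delta\int_{B_{5R}}\mu^2\le C\delta Q .$$
The shell $\Omega\cap\{t\le|x|\le t+1\}$ lies in $\Omega'$, because $S\subset Z$. In this shell the coefficients of $\mathcal P_{a+2j}^{\chi_tX}$ are at most $CR$. Using (5.6) again,
$$cQ\le C\delta Q+CR\int_{\{t-1<|x|<t+2\}}\mu^2 .$$
Now fix $\delta$ so small that the first term on the right is absorbed. For every gap radius $t$ we get
$$Q\le CR\int_{\{t-1<|x|<t+2\}}\mu^2. \tag{5.7}$$

**Step 5: counting.** The shells in (5.7) lie in $F\cap B_{5R}$. Integrate (5.7) over the set of gap radii, use (5.3), and divide by $Q$. This gives
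$$\big|\{\text{gap radii}\}\big|\le CR\,\big(\tau^{p-1}+e^{-\gamma\Lambda/2}\big)^2 .$$
Fix $\tau$ small and $\Lambda$ large, depending only on $n$ and $m$, so that the right side is at most $R/2$.

Let $\mathcal T$ be a maximal $2$-separated subset of $\{|z|:z\in Z\}$. Every $t\in[3R,4R]$ that is not a gap radius lies within $\Lambda+5$ of $\mathcal T$. Hence $2(\Lambda+5)\,\#\mathcal T\ge R/2$. So there are at least $cR$ disjoint unit balls centred at points of $Z$. By Lemma 10,
$$E(u)\ge cR=c\,\delta\,\mathcal R .$$
Scaling back gives the lower energy bound of Theorem 1. ∎

## 6. The Morse index

### Upper bound

The Dirichlet heat kernel is bounded by the heat kernel of $\mathbb R^n$. Hence
$$1_{(0,t]}(L^m)(x,x)\le e\,\exp(-t^{-1/m}L)(x,x)\le Ct^{n/(2m)} .$$
Since $(p-1)\frac n{2m}=p+1$, (R3) gives $\operatorname{ind}(u)\le CE(u)$.

### Lower bound

For a bounded function $\eta$ on $\Omega$ put
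$$J(\eta)=\int_\Omega\eta^2u^{p+1},\qquad \mathcal E(\eta)=\frac12\iint(\eta(x)-\eta(y))^2\,G_m(x,y)\,u^p(x)u^p(y)\,dx\,dy .$$
Let $\phi=L^{-m}(\eta u^p)$. Since $u=L^{-m}u^p$,
$$I:=\|L^{m/2}\phi\|_2^2=\int_\Omega\eta u^p\phi=J(\eta)-\mathcal E(\eta).$$
By the Cauchy–Schwarz inequality, $I^2\le J(\eta)\int u^{p-1}\phi^2$. Therefore
$$\mathcal E(\eta)<\Big(1-\frac1p\Big)J(\eta)\quad\Longrightarrow\quad\|L^{m/2}\phi\|_2^2-p\int_\Omega u^{p-1}\phi^2<0. \tag{6.1}$$
The map $\eta\mapsto\phi$ is linear and injective. So it suffices to find a space of dimension at least $cE(u)$ whose nonzero elements satisfy the hypothesis of (6.1).

Now fix $\tau\in(0,1]$ with $\tau^{p-1}\|K\|_1\le\frac12$, and let $Z=\{u\ge\tau\}$. By Lemma 9, $\|L^{-m}\|_{L^2\to L^2}\le\|K\|_1$, so $\int u^2\le\|K\|_1E(u)$. Hence $\int_{\Omega\setminus Z}u^{p+1}\le\frac12E(u)$, that is,
$$E(u)\le2\int_Zu^{p+1}. \tag{6.2}$$

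Let $z\in Z$ and $\omega(r)=\int_{\Omega_r(z)}u^{p+1}$. By Lemma 10 and (1.2), $c\le\omega(r)\le Cr^n$ for $r\ge1$. Comparing dyadic radii, we see that for each $r_0\ge1$ there is $r_1=r_1(r_0,n,m)$ such that
$$\omega(2r)\le2^{n+1}\omega(r)\qquad\text{for some }r\in[r_0,r_1].$$
With this $r$ put $\eta_z(x)=(2-|x-z|/r)_+$. Then $J(\eta_z)\ge\omega(r)\ge c$.

Split the integral $\mathcal E(\eta_z)$ according to whether $|x-y|\le\sqrt r$ or not. In the first region use $(\eta_z(x)-\eta_z(y))^2\le1/r$. In the second use Lemma 9 and the bound $\int_{\Omega_1(y)}u^p\le C$, which follows from (1.2). This gives
$$\mathcal E(\eta_z)\le\frac{\omega(2r)}r+Cr^ne^{-\gamma\sqrt r/2}\le C\Big(\frac1r+r^ne^{-\gamma\sqrt r/2}\Big)J(\eta_z).$$
Fix $r_0=r_0(n,m)$ so large that $\mathcal E(\eta_z)<\frac12\big(1-\frac1p\big)J(\eta_z)$ for all $z\in Z$.

Let $Z'$ be a maximal $4r_1$-separated subset of $Z$. The sets $\{\eta_z>0\}$, $z\in Z'$, are disjoint. So for each pair $(x,y)$ at most two of the differences $\eta_z(x)-\eta_z(y)$ are nonzero. For every nonzero $\eta=\sum_{z\in Z'}\alpha_z\eta_z$ it follows that
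$$\mathcal E(\eta)\le2\sum_z\alpha_z^2\,\mathcal E(\eta_z)<\Big(1-\frac1p\Big)J(\eta).$$
By (6.1), $\operatorname{ind}(u)\ge\#Z'$. The balls $B_{4r_1}(z)$, $z\in Z'$, cover $Z$, so (6.2) and (1.2) give $E(u)\le C\,\#Z'$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

In this section constants may also depend on $\Sigma$ and $H$. Let $\Omega=T_\varepsilon(\Sigma)$, and let $\mathcal V$ be the space of $H$-invariant functions in the domain of $L^{m/2}$. For fixed $\varepsilon$, the norm $\|L^{m/2}\phi\|_2$ is equivalent on $\mathcal V$ to the $W^{m,2}(\Omega)$ norm. Since $\pi$ is equivariant, every $H$-orbit in $\overline\Omega$ is infinite.

*Compactness.* Let $\phi_i\rightharpoonup0$ in $\mathcal V$. Lions' concentration-compactness lemma [15], applied to Sobolev extensions of the $\phi_i$, shows that every weak limit of the measures $1_\Omega|\phi_i|^{p+1}dx$ is purely atomic. Such a limit is also finite, $H$-invariant and supported in $\overline\Omega$, so it is zero. Thus $\mathcal V$ embeds compactly in $L^{p+1}(\Omega)$.

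*Existence.* It follows that
$$q_\varepsilon=\inf_{\phi\in\mathcal V\setminus\{0\}}\frac{\|L^{m/2}\phi\|_2^2}{\|\phi\|_{p+1}^2}$$
is attained. The operator $L^{-m/2}$ has a positive kernel, so we may replace a minimizer $\phi$ by $L^{-m/2}|L^{m/2}\phi|\ge|\phi|$ and assume that it is positive. By symmetric criticality, a multiple $u$ of it satisfies $u=L^{-m}u^p$ and $E(u)=q_\varepsilon^{\,n/(2m)}$.

*Regularity.* Write
$$u=L^{-m}(V_Mu)+L^{-m}(u^p1_{\{u\le M\}}),\qquad V_M=u^{p-1}1_{\{u>M\}}.$$
The last term is bounded, and $\|V_M\|_{n/(2m)}\to0$ as $M\to\infty$. Given a finite $q>p+1$, the Hardy–Littlewood–Sobolev inequality shows that for large $M$ the map $f\mapsto L^{-m}(V_Mf)$ is a contraction on both $L^{p+1}$ and $L^q$. So $u\in L^q$ for all finite $q$, and elliptic regularity shows that $u$ is a classical solution of (1.1).

*Energy.* Let $\mathcal O\subset\Sigma$ be an orbit of dimension $\ell$. Take $\phi=\zeta(\operatorname{dist}(\cdot,\mathcal O)/\varepsilon)$, where $\zeta$ is smooth, equals $1$ on $[0,\frac14]$ and vanishes on $[\frac12,\infty)$. For small $\varepsilon$, we have $\phi\in\mathcal V$ and
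$$\|L^{m/2}\phi\|_2^2\le C\varepsilon^{n-\ell-2m},\qquad\|\phi\|_{p+1}^2\ge c\,\varepsilon^{(n-\ell)(n-2m)/n}.$$
Hence $q_\varepsilon\le C\varepsilon^{-2m\ell/n}$ and $E(u)\le C\varepsilon^{-\ell}$.

Finally, suppose that $H$ is transitive on $\Sigma$, so that $\ell=k$. Rescale the tube to radius $100$. As noted before (5.1), $\max u\ge c$. The orbit of a maximum point comes within distance $100$ of every point of the rescaled $\Sigma$, so it contains at least $c\,\varepsilon^{-k}$ points that are $2$-separated. Lemma 10 gives $E(u)\ge c\,\varepsilon^{-k}$. ∎
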